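\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\wD}{w\mathfrak D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trasdim}{trasdim}
\DeclareMathOperator{\coasdim}{coasdim}

\title{\bf Finite decomposition complexity implies asymptotic property $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

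\begin{document}
\maketitle
\begin{center}
\begin{minipage}{0.9\textwidth}
\noindent{\bf Abstract.}
We prove that every metric space with finite decomposition complexity, or only with weak finite decomposition complexity, has asymptotic property $C$. This answers a question of Dranishnikov and Zarichnyi. In particular, all countable linear groups and all countable elementary amenable groups have asymptotic property $C$.
\end{minipage}
\end{center}

\section{Introduction}

There are two standard ways to weaken the finiteness of Gromov's asymptotic dimension. Asymptotic property $C$, due to A.~Dranishnikov \cite{Dr}, keeps the members of a cover uniformly bounded, but lets their separation vary from one family to the next. Finite decomposition complexity (FDC), due to E.~Guentner, R.~Tessera and G.~Yu \cite{GTY1,GTY2}, allows unbounded pieces, provided that they can be decomposed again and that the process terminates. The second property implies strong rigidity theorems for manifolds and has been verified for a large class of groups. The first has been much harder to verify.

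In \cite{DZ}, A.~Dranishnikov and M.~Zarichnyi showed that both properties imply straight finite decomposition complexity, and asked whether FDC implies asymptotic property $C$. The answer was unclear even for the direct sum $\bigoplus\ZZ$, which was later treated by T.~Yamauchi \cite{Ya}. Other known cases include the wreath product $\ZZ\wr\ZZ$ \cite{ZW} and asymptotic products of spaces of finite asymptotic dimension \cite{Dy}. Permanence results for products and for some group extensions are in \cite{BG,BN}. J.~Dydak \cite[Question 7.3]{Dy} asked about a special case, that of a countable group all of whose finitely generated subgroups have finite asymptotic dimension.

In this paper we show that weak FDC, and hence FDC, implies asymptotic property $C$ (Theorem~\ref{main}). The space need not be proper or have bounded geometry. More generally, a space has asymptotic property $C$ if it maps to a space with asymptotic property $C$ and the coarse fibers have weak FDC (Theorem~\ref{fibering}).

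Y.~Wu, J.~Zhu and T.~Radul \cite{WZR} realized every countable ordinal as a transfinite asymptotic dimension. Their upper estimate uses the complementary-finite asymptotic dimension of \cite{WZ}. It is a transfinite induction in which one deletes some uniformly bounded families, whose number is fixed before the scale is chosen, and is left with a set of smaller rank. Our argument resembles this scheme, but we simplify only the traces of the remainder on a given collection of subsets. The main step is Theorem~\ref{reduction}. It says that in a space with weak FDC one can delete $3q$ uniformly bounded $r$-disjoint families so that all subsets of asymptotic dimension less than $q$, with a given control, become at most one-dimensional at scale $r$. The number $3q$ depends neither on $r$ nor on the space.

Theorem~\ref{reduction} is a large scale relative of a theorem of Y.~Sternfeld \cite{St} on finite-dimensional maps of compacta, although the proof is different. The device of using different parallel cuts over different families of a cover comes from \cite{Ya}, and has a topological precedent in \cite{To}.

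Section 2 contains the definitions and some elementary facts about covers. In Section 3 we introduce systems of subsets, prove Theorem~\ref{reduction}, and deduce the results on asymptotic property $C$.

\section{Preliminaries}

We write $\NN=\{1,2,\dots\}$. Metrics may take the value $\infty$, but all scales and bounds are finite positive numbers. For a subset $A$ of a metric space $X$ we put
\[
N_\epsilon(A)=\{x\in X\mid d(x,a)\le\epsilon\text{ for some }a\in A\}.
\]
A family of subsets is \emph{$r$-disjoint} if $d(x,y)>r$ whenever $x$ and $y$ lie in different members. For a family $\X$ of metric spaces, $\bigsqcup\X$ is the disjoint sum of its members, with distance $\infty$ between different summands.

\begin{defi}[\cite{Dr}]
A metric space $X$ has \emph{asymptotic property $C$} if for every sequence $R_1,R_2,\dots$ of positive numbers there are $k\in\NN$ and uniformly bounded families $\U_1,\dots,\U_k$ which together cover $X$, where $\U_i$ is $R_i$-disjoint.
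\end{defi}

\begin{defi}[\cite{GTY1,GTY2}]
A family $\X$ of metric spaces is \emph{$(J,r)$-decomposable} over a family $\Y$ if each member of $\X$ is a union of $J$ sets, each of which is the union of an $r$-disjoint family of members of $\Y$. We call these members the \emph{pieces}.

Let $\wD_0$ be the class of uniformly bounded families. For an ordinal $\alpha>0$, we let $\X\in\wD_\alpha$ if there is $J\in\NN$ such that, for every $r$, the family $\X$ is $(J,r)$-decomposable over some $\Y\in\bigcup_{\beta<\alpha}\wD_\beta$. A family has \emph{weak FDC} if it belongs to some $\wD_\alpha$, and a space $X$ has weak FDC if $\{X\}$ does. Requiring $J=2$ throughout gives the definition of \emph{FDC}.
\end{defi}

\begin{remark}\label{perm}
Let $\X\in\wD_\alpha$. A direct induction on $\alpha$ shows that the following families also belong to $\wD_\alpha$:
\begin{itemize}
\item every family whose members are isometric to subspaces of members of $\X$;
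\item the union of $\X$ with a uniformly bounded family;
\item the family $\{N_\epsilon(A)\mid A\in\X\}$, if $\X$ consists of subsets of one space.
\end{itemize}
Moreover, the space $\bigsqcup\X$ has weak FDC, as it is $(1,r)$-decomposable over $\X$ for every $r$. By the first item, we may always take $\Y$ to be the family of those pieces which actually occur.
\end{remark}

An \emph{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. Two points of $A$ lie in the same \emph{$r$-component} of $A$ if an $r$-chain in $A$ joins them. The $r$-components of $A$ form an $r$-disjoint family.

\begin{defi}
We write $A\in\C(n,r,b)$ if $A=A_1\cup\dots\cup A_n$, where every $r$-component of every $A_i$ has diameter at most $b$. The sets $A_i$, which may be empty, are called the \emph{colors} of $A$.
\end{defi}

Thus $A\in\C(n,r,b)$ means that $n$ families, each $r$-disjoint and consisting of sets of diameter at most $b$, cover $A$. The condition passes to subsets. It is preserved when $n$ or $b$ is increased, or when $r$ is decreased. The union of a member of $\C(n,r,b)$ and a member of $\C(n',r,b)$ lies in $\C(n+n',r,b)$.

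The next lemma is standard. Its last part is the saturation argument of \cite{BD}.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item[\rm(1)] The union of an $r$-disjoint family of members of $\C(n,r,b)$ lies in $\C(n,r,b)$.
\item[\rm(2)] If $A\in\C(n,r+2\epsilon,b)$, then $N_\epsilon(A)\in\C(n,r,b+2\epsilon)$.
\item[\rm(3)] If $A\in\C(n,r,b)$ and $A'\in\C(n,b+2r,b')$, then $A\cup A'\in\C(n,r,b'+2b+2r)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), an $r$-chain in the union stays in one member. For (2), an $r$-chain in $N_\epsilon(A_i)$ is termwise within $\epsilon$ of an $(r+2\epsilon)$-chain in $A_i$.

For (3), consider an $r$-chain in $A_i\cup A_i'$. Each block of consecutive terms outside $A_i'$ has diameter at most $b$. This settles the case where the chain misses $A'_i$. Otherwise the terms in $A_i'$ form a $(b+2r)$-chain, which has diameter at most $b'$, and every other term is within $b+r$ of one of them.
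\end{proof}

\section{Main result}

\subsection{Systems and thin sets}

We begin with two consequences of Lemma~\ref{basic}. The first says that, inside a set which has $n+1$ colors at a large scale, having $n$ colors is a local condition.

\begin{lem}\label{local}
Let $A\in\C(n+1,b+2r,e)$. If every subset of $A$ of diameter at most $e$ lies in $\C(n,r,b)$, then $A\in\C(n,r,e+2b+2r)$.
\end{lem}
\begin{proof}
Let $A_0,\dots,A_n$ be the colors of $A$. The $(b+2r)$-components of $A_0$ have diameter at most $e$ and form an $r$-disjoint family. Hence $A_0\in\C(n,r,b)$ by Lemma~\ref{basic}(1). Now apply Lemma~\ref{basic}(3) to $A_0$ and $A_1\cup\dots\cup A_n$.
\end{proof}

The second is an estimate of Hurewicz type; compare \cite{BDLM}.

\begin{lem}\label{attach}
Let $A\in\C(n,r,b)$, and let $\V$ be a $(4n+1)r$-disjoint family of members of $\C(n,b+2r,b')$. Then
\[
A\cup\bigcup\V\in\C(n+1,r,b'+2b+2r).
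\]
\end{lem}
\begin{proof}
Let $A_1,\dots,A_n$ be the colors of $A$, and let $V_1,\dots,V_n$ be the colors of $V\in\V$. Put $h(x)=d(x,\bigcup\V)$ and
\[
G_i=\{x\in A_i\mid (2i-1)r<h(x)\le 2ir\},\qquad
B_i=(A_i\setminus G_i)\cup\bigcup_{V\in\V}V_i .
\]
The family $\{G_1,\dots,G_n\}$ is $r$-disjoint, so its union lies in $\C(1,r,b)$. We take this union as one color, and $B_1,\dots,B_n$ as the others.

On $B_i$ the function $h$ takes no value in $((2i-1)r,2ir]$. So along an $r$-chain in $B_i$, either $h>2ir$ throughout or $h\le(2i-1)r$ throughout. In the first case the chain lies in $A_i$. In the second case each term lies in $N_{2nr}(V)$ for some $V\in\V$. Since $\V$ is $(4n+1)r$-disjoint, this $V$ is unique and is the same for all terms. Thus the chain lies in $A_i\cup V_i$, and Lemma~\ref{basic}(3) bounds its diameter.
\end{proof}

We shall deal with subsets whose dimension is known at more and more scales, and it will be essential that each conclusion uses only finitely many of these scales. The following definition keeps track of this.

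\begin{defi}
Let $q\in\NN$. A \emph{$q$-system} on $X$ is a decreasing sequence $\PP=(\PP_1\supseteq\PP_2\supseteq\cdots)$ of families of subsets of $X$ such that for every $r$ there are $j$ and $b$ with $\PP_j\subseteq\C(q,r,b)$.

A set $L\subseteq X$ is \emph{$(n,r)$-thin} on $\PP$ if there are $j$ and $b$ such that
\[
L\cap P\in\C(n,r,b)\quad\text{for all }P\in\PP_j .
\]
We call $b$ a \emph{bound} for $L$. The same bound then works for all larger $j$.

We let $\theta_X(q,n)$ be the least $T\in\NN$ such that, for every $q$-system $\PP$ on $X$ and every $r$, the space $X$ is a union of $T$ sets which are $(n,r)$-thin on $\PP$. If there is no such $T$, then $\theta_X(q,n)=\infty$.
\end{defi}

For example, a family of subsets which has asymptotic dimension at most $q-1$ uniformly gives a constant $q$-system. The members of a system may overlap in any way. A set in $\C(n,r,b)$ is $(n,r)$-thin on every system.

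\begin{lem}\label{thick}
Suppose that $\theta_X(q,n)\le T$. For every $q$-system $\PP$ on $X$ and all $r,\epsilon>0$, there is a cover of $X$ by $T$ sets $L$ such that each $N_\epsilon(L)$ is $(n,r)$-thin on $\PP$.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}(2), the families $\{N_\epsilon(P)\mid P\in\PP_j\}$ form a $q$-system. Cover $X$ by $T$ sets $L$ which are $(n,r+2\epsilon)$-thin on it. Since $N_\epsilon(L)\cap P\subseteq N_\epsilon(L\cap N_\epsilon(P))$, the claim follows from Lemma~\ref{basic}(2).
\end{proof}

\subsection{Lowering the dimension of a system}

The next proposition turns a cover by $m+1$ thin sets into a single thin set whose complement has $m+1$ colors.

\begin{prop}\label{key}
Let $m,n\in\NN$. Suppose that $\theta_X(n+1,n)\le m+1$ and that $\theta_X(q,2)<\infty$ for every $q$. Let $\PP$ be an $(n+1)$-system on $X$, and let $\W$ be a family of subsets of $X$ with weak FDC. Then for every $r$ there is $Z\subseteq X$ such that
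\begin{enumerate}
\item[\rm(a)] $X\setminus Z$ is $(n,r)$-thin on $\PP$;
\item[\rm(b)] there is $\gamma$ with $Z\cap W\in\C(m+1,r,\gamma)$ for all $W\in\W$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\alpha$, where $\W\in\wD_\alpha$. If $\alpha=0$, take $Z=X$.

Let $\alpha>0$, let $J$ be as in the definition of $\wD_\alpha$, and put $q=J(m+1)$. Given $\rho>0$, apply the inductive assumption, at scale $\rho$, to the pieces of a $(J,\rho)$-decomposition of $\W$. Together with Lemma~\ref{basic}(1), this gives the following.
\begin{itemize}
\item[$(*)$] For every $\rho$ there are $Z(\rho)\subseteq X$ and $c(\rho)>0$ such that $X\setminus Z(\rho)$ is $(n,\rho)$-thin on $\PP$ with bound $c(\rho)$, and $Z(\rho)\cap W\in\C(q,\rho,c(\rho))$ for all $W\in\W$.
\end{itemize}
Our task is to replace $q$ by $m+1$. Fix $r$ and put
\[
T=\theta_X(q,2)^m,\qquad \Delta=(4m+2)r,\qquad H=T\Delta .
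\]

\smallskip\noindent\emph{Step 1: parallel cuts.}
By Lemma~\ref{thick}, we can write $X=L_0\cup\dots\cup L_m$, where every $N_H(L_i)$ is $(n,r)$-thin on $\PP$. Let $b$ be a common bound for these neighborhoods. Since $\PP$ is an $(n+1)$-system, there are $s$ and $e$ such that all $P\in\PP_s$ satisfy
\begin{equation}\label{eqP}
P\in\C(n+1,b+2r,e),\qquad N_H(L_i)\cap P\in\C(n,r,b)\quad(0\le i\le m).
\end{equation}
For $1\le i\le m$ and $1\le t\le T$ put
\[
\Sigma_{i,t}=\{x\in X\mid t\Delta-r<d(x,L_i)\le t\Delta\}.
\]
For fixed $i$, the family $\{\Sigma_{i,1},\dots,\Sigma_{i,T}\}$ is $(4m+1)r$-disjoint. An $r$-chain which meets $L_i$ and misses $\Sigma_{i,t}$ is contained in $N_H(L_i)$.

\smallskip\noindent\emph{Step 2: an auxiliary system.}
Put $\beta_0=e+2b+2r$. For $j\ge1$ define recursively
\[
\rho_j=\max\{j,\beta_{j-1}+2r\},\qquad Z_j=Z(\rho_j),\qquad
\beta_j=c(\rho_j)+2\beta_{j-1}+2r .
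\]
Let $\QQ_j$ consist of all subsets of the sets $W\cap Z_1\cap\dots\cap Z_j$ with $W\in\W$. These families decrease, and $\QQ_j\subseteq\C(q,\rho_j,c(\rho_j))$ by $(*)$. So $\QQ=(\QQ_j)$ is a $q$-system on $X$.

\smallskip\noindent\emph{Step 3: the set $Z$.}
For $i=1,\dots,m$ in turn, we use Lemma~\ref{thick} to choose a cover of $X$ by $\theta_X(q,2)$ sets whose $e$-neighborhoods are $(2,r_i)$-thin on $\QQ$, and we let $a_i$ be a common bound for these neighborhoods. The scales $r_i$ are determined along the way by
\[
r_1=r,\quad \gamma_1=a_1,\qquad
r_i=\gamma_{i-1}+2r,\quad \gamma_i=a_i+2\gamma_{i-1}+2r\quad(2\le i\le m).
\]
Intersecting one member from each of these $m$ covers, in all possible ways, we get a cover $U_1,\dots,U_T$ of $X$. Only finitely many thin sets were used, so there is $j$ such that
\begin{equation}\label{eqQ}
N_e(U_t)\cap Q\in\C(2,r_i,a_i)\qquad(Q\in\QQ_j,\ 1\le t\le T,\ 1\le i\le m).
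\end{equation}
Fix this $j$ and put
\[
Z'=\bigcup_{i=1}^m\bigcup_{t=1}^T\bigl(\Sigma_{i,t}\cap N_e(U_t)\bigr),
\qquad Z=Z'\cap Z_1\cap\dots\cap Z_j .
\]

\smallskip\noindent\emph{Step 4: proof of {\rm(a)}.}
By $(*)$, we can increase $s$ so that all $P\in\PP_s$ satisfy, besides \eqref{eqP},
\begin{equation}\label{eqZ}
P\setminus Z_k\in\C(n,\rho_k,c(\rho_k))\qquad(1\le k\le j).
\end{equation}
Let $P\in\PP_s$, and let $V\subseteq P\setminus Z'$ be a nonempty set of diameter at most $e$. It meets some $U_t$, so $V\subseteq N_e(U_t)$. As $V$ misses $Z'$, it misses all of $\Sigma_{1,t},\dots,\Sigma_{m,t}$. Hence an $r$-component of $V$ which meets some $L_i$ with $i\ge1$ lies in $N_H(L_i)$. Every other $r$-component of $V$ lies in $L_0$. By \eqref{eqP} and Lemma~\ref{basic}(1), we get $V\in\C(n,r,b)$.

Lemma~\ref{local} now gives $P\setminus Z'\in\C(n,r,\beta_0)$. We have
\[
P\setminus Z=(P\setminus Z')\cup(P\setminus Z_1)\cup\dots\cup(P\setminus Z_j)
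\]
and $\rho_k\ge\beta_{k-1}+2r$. So \eqref{eqZ} and $j$ applications of Lemma~\ref{basic}(3) show that $P\setminus Z\in\C(n,r,\beta_j)$. This proves (a).

\smallskip\noindent\emph{Step 5: proof of {\rm(b)}.}
Let $W\in\W$ and $Q=W\cap Z_1\cap\dots\cap Z_j\in\QQ_j$. Then $Z\cap W=F_1\cup\dots\cup F_m$, where
\[
F_i=\bigcup_{t=1}^T\bigl(\Sigma_{i,t}\cap N_e(U_t)\cap Q\bigr).
\]
By \eqref{eqQ}, $F_i$ is the union of a $(4m+1)r$-disjoint family of members of $\C(2,r_i,a_i)$. In particular $F_1\in\C(2,r,\gamma_1)$. Suppose that $2\le i\le m$ and $F_1\cup\dots\cup F_{i-1}\in\C(i,r,\gamma_{i-1})$. Lemma~\ref{attach}, with $i$ in place of $n$, gives $F_1\cup\dots\cup F_i\in\C(i+1,r,\gamma_i)$. Therefore $Z\cap W\in\C(m+1,r,\gamma_m)$, and $\gamma_m$ does not depend on $W$.
\end{proof}

If $n\ge2$, then any two colors of $Z$ together form a thin set. This makes the proposition self-improving.

\begin{prop}\label{three}
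Suppose that $X$ has weak FDC and that $\theta_X(q,2)<\infty$ for every $q$. Let $n\ge2$. Then for every $(n+1)$-system $\PP$ on $X$ and every $r$ there are $b$ and $Z\in\C(3,r,b)$ such that $X\setminus Z$ is $(n,r)$-thin on $\PP$.
\end{prop}
\begin{proof}
We have $\theta_X(n+1,n)\le\theta_X(n+1,2)<\infty$. Let $m$ be the least integer such that $m\ge2$ and $\theta_X(n+1,n)\le m+1$.

Apply Proposition~\ref{key} with $\W=\{X\}$. For every $(n+1)$-system and every $r$ it gives a set $Z\in\C(m+1,r,\gamma)$ with $(n,r)$-thin complement. The set $Z$ is a union of $\lceil(m+1)/2\rceil$ members of $\C(2,r,\gamma)$, and these are $(n,r)$-thin because $n\ge2$. Hence
\[
\theta_X(n+1,n)\le 1+\lceil(m+1)/2\rceil .
\]
If $m\ge3$, the right side is at most $m$, contrary to the choice of $m$. So $m=2$, and $Z$ is the required set.
\end{proof}

The number $3$ does not depend on $X$. This is what allows us to remove the assumption on $\theta_X$ by a second transfinite induction.

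\begin{thm}\label{reduction}
Let $\X$ be a family with weak FDC and let $X=\bigsqcup\X$. For every $q$-system $\PP$ on $X$ and every $r$ there are $b$ and $Z\in\C(3q,r,b)$ such that $X\setminus Z$ is $(2,r)$-thin on $\PP$.
\end{thm}
\begin{proof}
We use induction on $\alpha$, where $\X\in\wD_\alpha$. If $\alpha=0$, take $Z=X$. Let $\alpha>0$ and let $J$ be as in the definition of $\wD_\alpha$.

We first show that $\theta_X(q,2)\le J(3q+1)$ for all $q$. Let $\PP$ be a $q$-system on $X$ and let $r>0$. There are $r$-disjoint families $\Y_1,\dots,\Y_J$ of subsets of $X$ such that $\Y=\Y_1\cup\dots\cup\Y_J$ covers $X$ and lies in $\wD_\beta$ for some $\beta<\alpha$. The families
\[
\{P\cap Y\mid P\in\PP_j,\ Y\in\Y\},
\]
where $P\cap Y$ is placed in the summand $Y$, form a $q$-system on $\bigsqcup\Y$. By the inductive assumption, $\bigsqcup\Y$ is a union of sets $M_0,\dots,M_{3q}$ which are $(2,r)$-thin on this system, namely the colors of $Z$ and the complement of $Z$. Let $M_l(Y)\subseteq Y$ be the part of $M_l$ in the summand $Y$. The $J(3q+1)$ sets
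\[
\bigcup_{Y\in\Y_i}M_l(Y)\qquad(1\le i\le J,\ 0\le l\le 3q)
\]
cover $X$, and they are $(2,r)$-thin on $\PP$ by Lemma~\ref{basic}(1). This proves the estimate. Since $X$ has weak FDC, Proposition~\ref{three} applies to $X$.

We now prove the theorem for $X$ by induction on $q$. If $q\le2$, take $Z=\varnothing$. Let $q\ge3$ and put $\beta_0=r$. For $j\ge1$ put $\rho_j=\max\{j,\beta_{j-1}+2r\}$, use Proposition~\ref{three} to choose $Z_j\in\C(3,\rho_j,b_j)$ such that $X\setminus Z_j$ is $(q-1,\rho_j)$-thin on $\PP$, and put $\beta_j=b_j+2\beta_{j-1}+2r$. By Lemma~\ref{basic}(3),
\[
Z_1\cup\dots\cup Z_j\in\C(3,r,\beta_j)\quad\text{for every }j.
\]

Let $\PP'_j$ consist of all subsets of the sets $P\setminus(Z_1\cup\dots\cup Z_j)$ with $P\in\PP_j$. These families decrease. For each $i$, the thinness of $X\setminus Z_i$ gives $\PP'_j\subseteq\C(q-1,\rho_i,c)$ for some $j\ge i$ and some $c$. So $\PP'$ is a $(q-1)$-system. By induction on $q$, there are $j$, $b'$ and $Z'\in\C(3(q-1),r,b')$ such that $P'\setminus Z'\in\C(2,r,b')$ for all $P'\in\PP'_j$. The set $Z=Z'\cup Z_1\cup\dots\cup Z_j$ has the required properties.
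\end{proof}

\subsection{Asymptotic property $C$}

A map $f:X\to Y$ is \emph{bornologous} if for every $r$ there is $r'$ such that $d(x,x')\le r$ implies $d(f(x),f(x'))\le r'$. We call a family of subsets of $X$ \emph{$f$-bounded} if the images of its members are uniformly bounded. We work under the following hypothesis.
\begin{itemize}
\item[(H)] The map $f:X\to Y$ is bornologous, $Y$ has asymptotic property $C$, and every $f$-bounded family has weak FDC.
\end{itemize}
For Theorem~\ref{main} it is enough to take for $Y$ a point.

\begin{lem}\label{base}
Assume {\rm(H)}. For every $a>0$ and every sequence $S_1,S_2,\dots$ of positive numbers there are $f$-bounded families $\V_1,\dots,\V_p$ such that $\V_i$ is $S_i$-disjoint, and every nonempty $P\subseteq X$ with $\diam f(P)\le a$ is contained in a member of some $\V_i$.
\end{lem}
\begin{proof}
Choose $S_i'$ so that $d(x,x')\le S_i$ implies $d(f(x),f(x'))\le S_i'$. Cover $Y$ by uniformly bounded families $\U_1,\dots,\U_p$, where $\U_i$ is $(S_i'+2a)$-disjoint. Put $\V_i=\{f^{-1}(N_a(U))\mid U\in\U_i\}$.
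\end{proof}

Fix a sequence $R_1,R_2,\dots$ of positive numbers. For $I\subseteq\NN$, we call a set $Z\subseteq X$ \emph{$I$-admissible} if there are a finite set $K\subseteq I$ and a number $b$ such that $Z=\bigcup_{k\in K}A_k$ with $A_k\in\C(1,R_k,b)$. We need two evident facts.
\begin{itemize}
\item If $I\cap I'=\varnothing$, the union of an $I$-admissible and an $I'$-admissible set is $(I\cup I')$-admissible.
\item If $|K|=n$ and $S\ge\max_{k\in K}R_k$, every member of $\C(n,S,b)$ is $K$-admissible.
\end{itemize}

\begin{prop}\label{admissible}
Assume {\rm(H)}. Let $\W$ be an $f$-bounded family, let $I\subseteq\NN$ be infinite and let $r>0$. Then there are an $I$-admissible set $Z$ and a number $b$ such that $W\setminus Z\in\C(2,r,b)$ for all $W\in\W$.
\end{prop}
\begin{proof}
We use induction on $\alpha$, where $\W\in\wD_\alpha$. If $\alpha=0$, take $Z=\varnothing$. Let $\alpha>0$, let $J$ be as in the definition of $\wD_\alpha$, and partition $I$ into infinite sets $I_0,I_1,I_2,\dots$.

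For $j\ge1$, take a $(J,j)$-decomposition of $\W$ whose pieces form a family in $\wD_\beta$ for some $\beta<\alpha$. This family is $f$-bounded, so the inductive assumption applies to it, with the index set $I_j$ and the scale $j$. By Lemma~\ref{basic}(1), we obtain an $I_j$-admissible set $Z_j$ and a number $b_j$ such that
\[
W\setminus Z_j\in\C(2J,j,b_j)\quad\text{for all }W\in\W .
\]
Let $\PP_j$ consist of all subsets of the sets $W\setminus(Z_1\cup\dots\cup Z_j)$ with $W\in\W$. Then $\PP$ is a $2J$-system on $X$.

Partition $I_0$ into sets $K_1,K_2,\dots$ of cardinality $6J$, and put $S_i=\max(\{r\}\cup\{R_k\mid k\in K_i\})$. Choose $a$ with $\diam f(W)\le a$ for all $W\in\W$, and let $\V_1,\dots,\V_p$ be given by Lemma~\ref{base}. Each $\V_i$ has weak FDC. The sets $P\cap V$, with $P\in\PP_j$ and $V\in\V_i$, define a $2J$-system on $\bigsqcup\V_i$. Apply Theorem~\ref{reduction} to it at scale $S_i$, for $i=1,\dots,p$. We obtain numbers $j$ and $b$, which we may take independent of $i$, and subsets $E_i\in\C(6J,S_i,b)$ of $\bigsqcup\V_i$ such that
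\begin{equation}\label{eqE}
(P\cap V)\setminus E_i\in\C(2,S_i,b)\qquad(P\in\PP_j,\ V\in\V_i).
\end{equation}
Since $\V_i$ is $S_i$-disjoint, $E_i$ still lies in $\C(6J,S_i,b)$ when regarded as a subset of $X$. So $E_i$ is $K_i$-admissible, and
\[
Z=E_1\cup\dots\cup E_p\cup Z_1\cup\dots\cup Z_j
\]
is $I$-admissible.

Let $W\in\W$ and $P=W\setminus(Z_1\cup\dots\cup Z_j)\in\PP_j$. If $P$ is nonempty, it lies in a member of some $\V_i$. Then $W\setminus Z\subseteq P\setminus E_i\in\C(2,r,b)$ by \eqref{eqE}.
\end{proof}

\begin{thm}\label{fibering}
Let $f:X\to Y$ be a bornologous map. If $Y$ has asymptotic property $C$ and every $f$-bounded family of subsets of $X$ has weak FDC, then $X$ has asymptotic property $C$.
\end{thm}
\begin{proof}
Given $R_1,R_2,\dots$, we must show that $X$ is $\NN$-admissible. Partition $\NN$ into an infinite set $I$ and two-element sets $K_1,K_2,\dots$, and put $S_i=\max_{k\in K_i}R_k$. By Lemma~\ref{base}, $X$ is covered by $f$-bounded families $\V_1,\dots,\V_p$, where $\V_i$ is $S_i$-disjoint.

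Apply Proposition~\ref{admissible} to $\W=\V_1\cup\dots\cup\V_p$, the set $I$ and $r=\max_{i\le p}S_i$. Let $Z$ and $b$ be the result. By Lemma~\ref{basic}(1), the set $(\bigcup\V_i)\setminus Z$ lies in $\C(2,S_i,b)$, so it is $K_i$-admissible. These $p$ sets and the $I$-admissible set $Z$ cover $X$.
\end{proof}

\begin{thm}\label{main}
Every metric space with weak FDC has asymptotic property $C$. In particular, every metric space with FDC has asymptotic property $C$.
\end{thm}
\begin{proof}
By Remark~\ref{perm}, every family of subsets of such a space has weak FDC. Apply Theorem~\ref{fibering} to the map onto a point.
\end{proof}

Below, countable groups carry proper left-invariant metrics. Part (2) answers the question of Dydak as far as asymptotic property $C$ is concerned.

\begin{coro}
A countable group $G$ has asymptotic property $C$ in each of the following cases.
\begin{enumerate}
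\item[\rm(1)] $G$ is elementary amenable, or a subgroup of $GL(n,R)$ for a commutative ring $R$ with unit, or a subgroup of an almost connected Lie group.
\item[\rm(2)] Every finitely generated subgroup of $G$ has finite asymptotic dimension.
\item[\rm(3)] $G$ has a normal subgroup $K$ with weak FDC such that $G/K$ has asymptotic property $C$.
\end{enumerate}
\end{coro}
\begin{proof}
The groups in (1) have FDC by \cite{GTY1,GTY2}.

In case (2), let $G_r$ be the subgroup generated by the ball of radius $r$. Its left cosets form an $r$-disjoint cover of $G$ by isometric copies of a space of finite asymptotic dimension. This family lies in $\wD_1$, so $G$ has weak FDC.

In case (3), the quotient map $f:G\to G/K$ is bornologous. Balls in $G/K$ are finite, so for every $a$ there is $\epsilon$ such that each set $W$ with $\diam f(W)\le a$ lies in a left translate of $N_\epsilon(K)$. By Remark~\ref{perm}, Theorem~\ref{fibering} applies.
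\end{proof}

Finally, we return to the transfinite asymptotic dimension $\trasdim$. By \cite{Ra}, a space has asymptotic property $C$ exactly when its $\trasdim$ is a countable ordinal.

\begin{coro}
The values of $\trasdim$ on nonempty metric spaces with weak FDC are exactly the countable ordinals.
\end{coro}
\begin{proof}
Every value is a countable ordinal by Theorem~\ref{main}. For the converse, recall from \cite{WZ} that $\coasdim\varnothing=-1$, and that for $\lambda$ zero or a limit ordinal and an integer $n\ge0$, the inequality $\coasdim X\le\lambda+n$ means the following: for every $r$, one can delete $n+1$ uniformly bounded $r$-disjoint families from $X$ so that the rest has $\coasdim<\lambda$. By induction and Remark~\ref{perm}, such a space has weak FDC, with $J=n+2$. For every countable ordinal $\xi$, a space $X_\xi$ with $\trasdim X_\xi=\coasdim X_\xi=\xi$ is constructed in \cite{WZR}.
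\end{proof}

\end{document}
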